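\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ent}{\mathrm{H}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Faster parameterized algorithms for minimum bounded chains, minimum homologous chains, and edge bipartization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider two problems over $\Z_2$: the minimum bounded chain problem for $d$-complexes embedded in $\R^{d+1}$, and the minimum homologous chain problem for $d$-chains in $(d+1)$-manifolds. Borradaile, Maxwell and Nayyeri solved both in $O^*(15^k)$ time, where $k$ is the size of an optimal chain. Their reduction, combined with the edge bipartization algorithm of Pilipczuk, Pilipczuk and Wrochna, gives $O^*(1.977^k)$. We solve both problems deterministically in $O^*(1.73^k)$ time in every dimension, and in $O^*(1.44^k)$ time when $d$ is even, which includes surfaces in $\R^3$ and in $3$-manifolds. A third algorithm has exponential base $1+O(\log d/d)$. The bound $O^*(1.73^k)$ also holds for edge bipartization in arbitrary graphs.
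\end{abstract}

\section{Introduction}

A shortest path in a graph is a smallest set of edges with a prescribed boundary. Replacing edges by $d$-simplices gives the \emph{minimum bounded chain problem}: find a smallest $d$-chain whose boundary is a given $(d-1)$-cycle. For $d=2$ and coefficients in $\Z_2$, this is a discrete Plateau problem in which the spanning surface need not be orientable. The related \emph{minimum homologous chain problem} asks for a smallest $d$-chain that differs from a given one by a boundary.

In arbitrary complexes, the minimum bounded chain problem is $\textsf{W[1]}$-hard with respect to the size $k$ of the solution~\cite{BBSV}. Borradaile, Maxwell and Nayyeri~\cite{BMN} showed that both problems are fixed-parameter tractable in codimension one. Their algorithms take $O(15^k k\, n_d^3)$ time, where $n_d$ is the number of $d$-simplices, and go through a graph problem called minimum cut completion. That problem is equivalent to \emph{edge bipartization}, which asks for the fewest edges whose deletion makes a graph bipartite. The algorithm of Pilipczuk, Pilipczuk and Wrochna~\cite{PPW} therefore lowers the base from $15$ to $1.977$. To our knowledge this is the best previous bound, both for the chain problems and for edge bipartization.

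\subsection{Our results}

By \emph{the two chain problems} we mean the minimum bounded chain problem for a $d$-complex embedded in $\R^{d+1}$, and the minimum homologous chain problem for a $d$-chain in a $(d+1)$-manifold, where $d\ge1$. As in~\cite{BMN}, the dual graph of an embedded complex is part of the input, and the manifold may be any weak pseudomanifold. The parameter $k$ is the size of an optimal solution, and $O^*$ hides factors polynomial in the input size. All our algorithms are deterministic.

\begin{theorem}\label{thm:all}
The two chain problems can be solved in $O^*(1.73^k)$ time.
\end{theorem}

\begin{theorem}\label{thm:even}
If $d$ is even, the two chain problems can be solved in $O^*(1.44^k)$ time.
\end{theorem}

Let $\Ent(p)=-p\log_2p-(1-p)\log_2(1-p)$ be the binary entropy function.

\begin{theorem}\label{thm:high}
The two chain problems can be solved in $O^*(c_d^{\,k})$ time, where
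\[
c_d=4^{\Ent(1/(d+2))}=1+O\!\left(\frac{\log (d+1)}{d}\right).
\]
\end{theorem}

Theorem~\ref{thm:high} gives the best of the three bounds for odd $d\ge 11$ and for even $d\geq 22$. The first two theorems come from algorithms for graphs, so they also improve on~\cite{PPW} directly.

\begin{theorem}\label{thm:bip}
Edge bipartization can be solved in $O^*(1.73^k)$ time, and in $O^*(1.44^k)$ time on graphs in which every degree is even.
\end{theorem}

The main algorithm branches on a vertex whenever both of its values raise a linear programming bound by at least $3/2$. If no such vertex exists, then after a few reduction rules the whole remaining graph has small treewidth. We can then either finish by dynamic programming or continue with weaker branching steps, and we do whichever is faster.

The first kind of step alone would give $2^{2k/3}\approx1.587^k$, and its analogue in even dimensions would give $2^{k/2}$. We do not attain these two bounds. The loss comes from the instances that admit no such step, which include instances of vertex cover. We also make no attempt to match the polynomial factors of~\cite{BMN,PPW}.

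\subsection{Related work}

\paragraph{Chain problems over $\Z_2$}
Besides the exact algorithms above, the paper~\cite{BMN} gives approximation algorithms, and proves hardness of approximation by reduction from minimum uncut. A recent preprint~\cite{OpenAI} shows that minimum uncut is \textsf{NP}-hard to approximate within every constant factor. For complexes without an embedding, there are algorithms parameterized by treewidth~\cite{BN,BBSV}, and by solution size together with coface degree~\cite{BBSV}.

\paragraph{Edge bipartization}
Guo et al.~\cite{Guo} obtained an $O^*(2^k)$ algorithm using the iterative compression technique of Reed, Smith and Vetta~\cite{RSV}. The $O^*(1.977^k)$ algorithm of~\cite{PPW}, which is the closest work to ours, combines compression with branching guided by a half-integral relaxation~\cite{CPPW,IWY,LNRRS}. We use essentially the same relaxation, known in quadratic optimization as roof duality~\cite{HHS}. We also take two ideas from~\cite{PPW}: to merge and classify sets of small excess, and to charge both the budget and its gap to the relaxation. Our main algorithm does not use compression. Its new ingredient is the global bound on instances without a good branching vertex (Lemma~\ref{lem:structure}).

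\paragraph{Other techniques}
Switching from branching to a treewidth algorithm is a method of Fomin et al.~\cite{FGSS}. Piecewise linear measures appear in~\cite{HN,CGHSZ}. We use the pathwidth bound of Fomin and H{\o}ie~\cite{FH} for cubic graphs; see Gaspers~\cite{Gaspers} for recent work on such bounds, which we do not use. The proof of Theorem~\ref{thm:high} combines the compression step of~\cite{Guo} with Karger's use of tree packings~\cite{Karger}.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} collects definitions and the results we cite. Section~\ref{sec:main} gives the algorithm for all dimensions. Sections~\ref{sec:even} and~\ref{sec:high} treat even dimensions and high dimensions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Chains}
A \emph{$d$-chain} of a finite simplicial complex is a set of $d$-simplices. Chains are added by symmetric difference, written $\oplus$. The boundary $\partial X$ of a $d$-chain $X$ consists of the $(d-1)$-simplices that lie in an odd number of its simplices, and $X$ is a \emph{cycle} if $\partial X=\emptyset$. A $(d+1)$-dimensional \emph{weak pseudomanifold} is a pure complex in which each $d$-simplex lies in at most two $(d+1)$-simplices.

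\paragraph{The two chain problems}
An instance $(\K,C)$ of the minimum bounded chain problem has as its feasible solutions the $d$-chains $X$ with $\partial X=C$; we assume that there is one. An instance $(\M,D)$ of the minimum homologous chain problem has as its feasible solutions the chains $X=D\oplus\partial Y$, where $Y$ is a $(d+1)$-chain. In both cases we minimize $|X|$.

\paragraph{Cut completion}
For a multigraph $G=(V,E)$ and $S\subseteq V$, let $E_S$ be the set of edges with exactly one end in $S$. The \emph{minimum cut completion problem} $(G,E')$, where $E'\subseteq E$, asks to minimize $|E_S\oplus E'|$. Give sign $-1$ to the edges of $E'$ and sign $+1$ to the others. A vector $x\in\{-1,1\}^V$ \emph{violates} an edge $uv$ if $x_ux_v$ differs from the sign of the edge, and \emph{satisfies} it otherwise. For $S=\{v:x_v=1\}$, the violated edges are exactly $E_S\oplus E'$. Edge bipartization is the case $E'=E$. Conversely, subdividing each edge outside $E'$ turns cut completion into edge bipartization with the same optimum.

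\paragraph{Known algorithms}
We use the following three results.

\begin{lemma}[Lokshtanov et al.~\cite{LNRRS}]\label{lem:vclp}
Let $vc^*(G)$ be the minimum weight of a fractional vertex cover of $G$. Given $t\ge vc^*(G)$, one can find a vertex cover of size at most $t$, or report that none exists, in $O^*(2.3146^{t-vc^*(G)})$ time.
\end{lemma}

\begin{lemma}[Xiao and Nagamochi~\cite{XN}]\label{lem:mis}
A maximum independent set of an $n$-vertex graph of maximum degree $3$ can be found in $O^*(1.0836^n)$ time.
\end{lemma}

\begin{lemma}[Fomin and H{\o}ie~\cite{FH}]\label{lem:pw}
For each fixed $\varepsilon>0$, one can find in polynomial time a path decomposition of width at most $(1/6+\varepsilon)n+O(1)$ of an $n$-vertex graph of maximum degree $3$.
\end{lemma}

\section{An algorithm for all dimensions}\label{sec:main}

\subsection{Reductions to the minimum cut completion problem}

\begin{lemma}[Borradaile, Maxwell and Nayyeri~{\cite[Section 3.1]{BMN}}]\label{lem:dual}
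From an instance of either chain problem, one can compute in polynomial time a cut completion instance $(G,E')$ whose edges are in bijection with the $d$-simplices, such that
\begin{enumerate}
\item[(i)] the feasible chains correspond exactly to the sets $E_S\oplus E'$, and
\item[(ii)] every set $E_S$ corresponds to a $d$-cycle.
\end{enumerate}
\end{lemma}

For $(\K,C)$, the vertices of $G$ are the components of $\R^{d+1}\setminus\K$, and $E'$ is dual to any chain with boundary $C$. For $(\M,D)$, the vertices are the $(d+1)$-simplices and one vertex for the boundary of $\M$, and $E'$ is dual to $D$.

Branching assigns values to vertices, which creates linear terms, so we work with a more general problem. An \emph{instance} consists of a simple graph $G=(V,E)$, a nonzero integer $J_{uv}$ for each edge, an integer $h_v$ for each vertex, and an integer $\mu$. We put $J_{uv}=0$ for non-edges, and write
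\[
w_v=\sum_u|J_{uv}|,\qquad \|h\|=\sum_v|h_v|.
\]
The number of neighbors of $v$ is $\deg v$. An \emph{assignment} is a vector $x\in\{-1,0,1\}^V$, and it is \emph{full} if it has no zero entry. Define
\begin{equation}\label{eq:g}
g(x)=\sum_{uv\in E}|J_{uv}|\cdot\bigl|x_u-\sgn(J_{uv})\,x_v\bigr|-\sum_{v\in V}h_vx_v .
\end{equation}
The task is to find a full assignment with $g(x)\le\mu$, if there is one. A full assignment is \emph{optimal} if it minimizes $g$ among full assignments. We measure an instance by
\[
\Delta=\mu-\min_{x\in\{-1,0,1\}^V} g(x)\qquad\text{and}\qquad \Gamma=\frac{\mu+\|h\|}{2}.
\]
If $\Delta<0$ there is no solution. Since $g\ge-\|h\|$, we always have $\Delta\le2\Gamma$. An instance is \emph{even} if $w_v+h_v$ is even for every $v$.

To convert a cut completion instance with budget $k$, delete all loops, decreasing $k$ by one for each negative loop. While two parallel edges have opposite signs, delete both and decrease $k$ by one. Let $J_{uv}$ be the sum of the signs of the remaining edges between $u$ and $v$, and put $h=0$ and $\mu=2k$. For full $x$, the value $g(x)$ is twice the number of remaining edges that $x$ violates. The resulting instance has
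\begin{equation}\label{eq:start}
\Delta=2k\qquad\text{and}\qquad\Gamma=k,
\end{equation}
and it is even if all degrees of the multigraph are even.

\subsection{Reduction rules}

A \emph{literal} is a pair $\ell=(v,s)$ with $v\in V$ and $s\in\{-1,1\}$. Its negation is $\bar\ell=(v,-s)$. We identify an assignment $x$ with the set of literals $(v,x_v)$ for which $x_v\ne0$. For literals $\ell=(u,s)$ and $\ell'=(v,t)$ on different vertices, let $a(\ell,\ell')=\max\{0,stJ_{uv}\}$. Checking one edge at a time in~\eqref{eq:g} gives
\begin{equation}\label{eq:sets}
g(x)=\sum_{\ell\in x}g(\ell)-2\sum_{\{\ell,\ell'\}\subseteq x}a(\ell,\ell'),\qquad\text{where } g\bigl((v,s)\bigr)=w_v-sh_v .
\end{equation}
In particular, all values of $g$ are even in an even instance. The \emph{level} of a literal is
\[
e(\ell)=\min\{g(x):\ell\in x\}.
\]
\emph{Switching} at $v$ negates $h_v$ and all $J_{uv}$. It only exchanges the names of the two literals of $v$, so we use it freely.

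The next two lemmas are forms of the half-integrality and persistence of the relaxation~\cite{HHS,IWY}. We include their short proofs.

\begin{lemma}\label{lem:lp}
Given an assignment $y$, an assignment $x\supseteq y$ minimizing $g$ can be found in polynomial time. Its value is also the minimum of~\eqref{eq:g} over the real vectors in $[-1,1]^V$ that agree with the nonzero entries of $y$.
\end{lemma}
\begin{proof}
The real minimization is a linear program. For real $x$ and $0\le t<1$, let $x^t_v=\sgn(x_v)$ if $|x_v|>t$, and let $x^t_v=0$ otherwise. Then $x_v=\int_0^1x_v^t\,dt$ and $|x_u\pm x_v|=\int_0^1|x_u^t\pm x_v^t|\,dt$, so $g(x)=\int_0^1g(x^t)\,dt$. Each $x^t$ contains $y$. Thus, for a real minimizer $x$, the best of the at most $|V|+1$ assignments $x^t$ is a minimizer too.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $z$ be a full assignment and $x$ an assignment. Let $z'$ be obtained from $z$ by overwriting it with the nonzero entries of $x$. Then
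\[
g(z')+2g(x\cap z)\le g(z)+2g(x).
\]
\end{lemma}
\begin{proof}
The vector $x\cap z$ equals $(x+z)/2$ on the support of $x$ and is zero elsewhere. Hence $z'+2(x\cap z)=z+2x$, and the linear terms on the two sides agree. Consider an edge $uv$, and switch so that $J_{uv}>0$. If neither end is in the support of $x$, the edge contributes equally to both sides. If both ends are, we need
\[
|x_u-x_v|+|(x_u+z_u)-(x_v+z_v)|\le|z_u-z_v|+2|x_u-x_v|,
\]
which is the triangle inequality. If only $u$ is, we need $|x_u-z_v|+|x_u+z_u|\le|z_u-z_v|+2$. This is an equality when $z_u=x_u$, and otherwise the left side is at most $2$.
\end{proof}

We modify instances by two operations.

\paragraph{Fixing.}
To fix an assignment $x$, delete its support, replace each remaining $h_v$ by $h_v+\sum_uJ_{uv}x_u$, and replace $\mu$ by $\mu-g(x)$. The new function $g'$ satisfies $g(x\cup y)=g(x)+g'(y)$ for every assignment $y$ of the remaining vertices. Fixing $x$ is the same as fixing its literals one at a time.

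\paragraph{Merging.}
To merge two literals on different vertices $u$ and $v$, switch so that both are positive. Replace $u$ and $v$ by a vertex $p$ with $h_p=h_u+h_v$ and $J_{pt}=J_{ut}+J_{vt}$ for $t\ne u,v$. Decrease $\mu$ by
\[
c=2\max\{0,-J_{uv}\}+\sum_{t\ne u,v}\bigl(|J_{ut}|+|J_{vt}|-|J_{ut}+J_{vt}|\bigr).
\]

\begin{lemma}\label{lem:ops}
Fixing $x$ restricts the problem to full assignments containing $x$. Merging two literals restricts it to full assignments containing both or neither. These operations preserve evenness and do not increase $\Delta$ or $\Gamma$. Moreover, fixing $x$ changes $\Delta$ to $\mu-\min_{y\supseteq x}g(y)$, and fixing a literal $\ell=(u,s)$ decreases $\Gamma$ by
\begin{equation}\label{eq:kappa}
\kappa(\ell)=\max\{0,-sh_u\}+\sum_{v:\ sJ_{uv}h_v<0}\min\{|h_v|,|J_{uv}|\}.
\end{equation}
\end{lemma}
\begin{proof}
For fixing, the statements about solutions and $\Delta$ follow from $g(x\cup y)=g(x)+g'(y)$. Fixing $(u,s)$ decreases $2\Gamma$ by
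\[
|h_u|-sh_u+\sum_{v\ne u}\bigl(|h_v|+|J_{uv}|-|h_v+sJ_{uv}|\bigr)=2\kappa(\ell)\ge0 .
\]

For merging, let $y$ be an assignment of the new instance, and let $\tilde y$ give the value $y_p$ to both $u$ and $v$. Then $g(\tilde y)-g'(y)$ is the sum of the term $2\max\{0,-J_{uv}\}|y_p|$ and, for each $t$ with $J_{ut}J_{vt}<0$, the term
\[
\min\{|J_{ut}|,|J_{vt}|\}\bigl(|y_p-y_t|+|y_p+y_t|\bigr).
\]
Thus $g(\tilde y)\le g'(y)+c$, with equality when $y$ is full. This proves the statements about solutions and $\Delta$. Neither $\mu$ nor $\|h\|$ increases, so $\Gamma$ does not.

Finally, $w_v+h_v\equiv h_v+\sum_uJ_{uv}\pmod 2$. Both operations preserve this parity at each surviving vertex, and the parity at $p$ is the sum of those at $u$ and $v$.
\end{proof}

We apply the following rules for as long as possible.
\begin{enumerate}
\item[(R1)] If a nonempty assignment $x$ minimizes $g$ among all assignments, fix it.
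\item[(R2)] If an assignment $x$ contains distinct literals $\ell,\ell'$ with $g(x)\le\min\{e(\ell),e(\ell')\}$, merge $\ell$ and $\ell'$.
\item[(R3)] If an edge $uv$ has $2|J_{uv}|\ge w_v+|h_v|$, merge $(u,1)$ and $(v,\sgn J_{uv})$.
\item[(R4)] If $h$ vanishes on a connected component of $G$, fix one literal in that component.
\end{enumerate}
An instance is \emph{reduced} if no rule applies.

\begin{lemma}\label{lem:rules}
In polynomial time, the rules transform an instance into an equivalent reduced instance without increasing $\Delta$ or $\Gamma$.
\end{lemma}
\begin{proof}
Each rule removes a vertex. Rules (R1) and (R2) can be tested by applying Lemma~\ref{lem:lp} to all assignments with one or two literals. It remains to show that each rule retains an optimal full assignment. Let $z$ be optimal, and let $z'$ be as in Lemma~\ref{lem:exchange}.

For (R1), we have $g(x\cap z)\ge g(x)$, so $z'$ is optimal, and it contains $x$. For (R2), there is nothing to prove if $z$ contains neither literal. Otherwise $g(x\cap z)\ge\min\{e(\ell),e(\ell')\}\ge g(x)$, so $z'$ is optimal, and it contains both. For (R3), if $z$ violates $uv$, then negating $z_v$ changes $g$ by at most $-2|J_{uv}|+2(w_v-|J_{uv}|)+2|h_v|\le0$. For (R4), negating $z$ on the component does not change $g$.
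\end{proof}

In a reduced instance, (R1) gives $g(x)\ge1$ for every nonempty $x$. Hence $\Delta=\mu$ and $|h_v|<w_v$. By (R3), every vertex then has at least two neighbors. We say that fixing $x$ has \emph{drop} $(e,\kappa)$ if it decreases $\Delta$ by at least $e$ and $\Gamma$ by at least $\kappa$. By Lemma~\ref{lem:ops}, fixing a literal $\ell$ of a reduced instance has drop $(e(\ell),\kappa(\ell))$.

\subsection{The structure of reduced instances}

The next two lemmas have a parameter $q$. We may always take $q=1$, and for an even instance we may also take $q=2$. In either case, every level in a reduced instance is a positive multiple of $q$. A literal is \emph{light} if its level is $q$, and a vertex is \emph{light} if it has a light literal. For a literal $\ell$, let $P(\ell)$ be the set of light literals $\ell'$ on other vertices with $a(\ell,\ell')>0$.

\begin{lemma}\label{lem:light}
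The following hold in a reduced instance.
\begin{enumerate}
\item[(i)] An assignment with $g(x)=q$ is a single literal. An assignment with $g(x)\le2q$ contains at most one literal that is not light.
\item[(ii)] If $(v,s)$ is light, then $sh_v=w_v-q\ge|J_{uv}|$ for every neighbor $u$ of $v$. In particular, $(v,-s)$ is not light.
\item[(iii)] Any two light literals $\ell,\ell'$ have $a(\ell,\ell')=0$.
\item[(iv)] If $e(\ell)=2q$, then
\begin{equation}\label{eq:star}
2q=g\bigl(\{\ell\}\cup P(\ell)\bigr)=g(\ell)-\sum_{\ell'\in P(\ell)}\bigl(2a(\ell,\ell')-q\bigr).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
By (R2), an assignment containing distinct literals $\ell,\ell'$ has value greater than $\min\{e(\ell),e(\ell')\}$. This proves (i).

If $(v,s)$ is light, then (i) gives $w_v-sh_v=q$. Since $w_v\ge2$, we have $|h_v|=w_v-q$. Rule (R3) gives $|J_{uv}|<w_v-q/2$, and so $|J_{uv}|\le w_v-q$ by integrality. Thus $sh_v>0$, which determines $s$. This proves (ii).

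For (iii), part (i) gives $2q-2a(\ell,\ell')=g(\{\ell,\ell'\})>q$, so $a(\ell,\ell')<1$.

For (iv), part (i) shows that a minimizer containing $\ell$ has the form $\{\ell\}\cup Q$, where $Q$ consists of light literals on other vertices. By (iii) and~\eqref{eq:sets}, such a set has value $g(\ell)+\sum_{\ell'\in Q}(q-2a(\ell,\ell'))$. Since $q\le2$, the choice $Q=P(\ell)$ minimizes this expression.
\end{proof}

When all vertices are light, the problem is vertex cover.

\begin{lemma}\label{lem:cover}
Consider a nonempty reduced instance with $\mu\ge0$ in which every vertex is light.
\begin{enumerate}
\item[(i)] If some vertex has degree at least $4$, one can find assignments $x_1,x_2$ such that some optimal full assignment contains one of them. Their drops are $(1,4)$ and $(3,7)$ if $q=1$, and $(2,4)$ and $(6,2)$ if $q=2$.
\item[(ii)] Otherwise, the instance can be solved in $O^*(2^r)$ time, where
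\[
r=\min\left\{\frac{0.6054\,\mu}{q},\ \frac{0.116\,\|h\|}{3-q}\right\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Switch so that all light literals are positive, and let $n=|V|$. By Lemma~\ref{lem:light}, all edges have $J_{uv}<0$, and $h_v=w_v-q$. Therefore, for real $x$,
\begin{equation}\label{eq:vc}
g(x)=q\sum_vx_v+2\sum_{uv\in E}|J_{uv}|\max\{0,-x_u-x_v\}.
\end{equation}
For full $x$ with $X=\{v:x_v=1\}$, this is $q(2|X|-n)$ plus $4|J_{uv}|$ for each edge that $X$ does not cover. Adding an end of an uncovered edge to $X$ changes the value by at most $2q-4\le0$. So some optimal full assignment is a vertex cover. The instance has a solution if and only if $G$ has a vertex cover of size at most $t=\lfloor (n+\mu/q)/2\rfloor$.

For a vertex $v$, let $x_1=\{(v,1)\}$, and let $x_2$ consist of $(v,-1)$ and the positive literals of all neighbors of $v$. Then $x_2=\{(v,-1)\}\cup P((v,-1))$, and
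\[
g(x_2)=2w_v-q-\sum_{u:\,uv\in E}(2|J_{uv}|-q)=q(\deg v-1).
\]
The literal $(v,-1)$ has level at least $2q$, so $\deg v\ge3$. By~\eqref{eq:star}, its level can equal $2q$ only if $\deg v=3$.

(i) Choose $v$ with $\deg v\ge4$. Every vertex cover contains $x_1$ or $x_2$. Fixing $x_1$ has drop $(q,4)$, because each neighbor of $v$ contributes to~\eqref{eq:kappa}. Fixing $x_2$ decreases $\Delta$ by at least $e((v,-1))\ge3q$. It decreases $\Gamma$ by at least $\kappa((v,-1))\ge h_v\ge4-q$, which settles the case $q=2$.

Let $q=1$, so that $h_u\ge2$ for all $u$. After fixing $x_2$, each remaining vertex $u$ has $h'_u=w'_u-1$, where $0\le w'_u\le w_u$. Hence $|h'_u|\le h_u$. The deleted vertices contributed at least $3+4\cdot2=11$ to $\|h\|$, and $\mu$ decreases by $g(x_2)\ge3$. So $\Gamma$ decreases by at least $7$.

(ii) Now $G$ is cubic, so $\|h\|\ge(3-q)n$. Since $\log_2 1.0836<0.116$, Lemma~\ref{lem:mis} gives the second bound. For the first, let $y\in[0,1]^V$ be a fractional vertex cover. By~\eqref{eq:vc} and Lemma~\ref{lem:lp},
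\[
q\Bigl(2\sum_v y_v-n\Bigr)=g(2y-\mathbf 1)\ge0 .
\]
Thus $vc^*(G)=n/2$, and $t-vc^*(G)\le\mu/(2q)$. If $t<n/2$ we reject. Otherwise we use Lemma~\ref{lem:vclp}, noting that $\frac12\log_2 2.3146<0.6054$.
\end{proof}

The remaining cases use dynamic programming. Define
\[
f(j)=0\ \ (j\le2),\qquad f(3)=\frac16,\qquad f(j)=\frac{j-1}{9}\ \ (j\ge4),
\]
and let $W(G)=\sum_vf(\deg v)$. Note that $f(j)\le(j-2)/6$ for $j\ge2$. The following is a simple variant of a bound in~\cite{FGSS}.

\begin{lemma}\label{lem:width}
Every instance can be solved in $O^*(2^{1.002\,W(G)})$ time.
\end{lemma}
\begin{proof}
On full assignments, $g$ is a sum of functions of single vertices and single edges. By standard dynamic programming, it suffices to construct a tree decomposition of width $1.002\,W(G)+O(1)$. We do so recursively.

If a vertex has degree at most $2$, delete it, and make its neighbors adjacent if it has two. No degree increases, so $W$ does not increase. A decomposition of the smaller graph extends to $G$ with one new bag of size at most $3$.

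Otherwise, if a vertex has degree $j\ge5$, delete it and later add it to every bag. Since $f(i)-f(i-1)\ge1/9$ for all $i\ge3$, the deletion decreases $W$ by at least $(j-1)/9+j/9\ge1$.

Otherwise, all degrees are $3$ or $4$. Split each vertex of degree $4$ into two adjacent vertices of degree $3$. The resulting cubic graph has $6W(G)$ vertices. Apply Lemma~\ref{lem:pw} with $\varepsilon=0.002/6$, and identify the split vertices again in every bag.
\end{proof}

We now show that a reduced instance in which every vertex has a literal of low level is sparse, in terms of $\|h\|$ alone.

\begin{lemma}\label{lem:structure}
Take $q=1$. The following hold in a reduced instance.
\begin{enumerate}
\item[(i)] If $e(\ell)=2$ and $e(\bar\ell)\ge3$, then $\kappa(\bar\ell)\ge1$.
\item[(ii)] If every vertex has a literal of level at most $2$, then $W(G)\le\|h\|/3$.
\item[(iii)] If both literals of every non-light vertex have level $2$, then all these literals have $\kappa\ge2$, and $W(G)\le2\|h\|/9$.
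\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell=(u,s)$ have level $2$, and put $A(\ell)=\sum_{\ell'\in P(\ell)}a(\ell,\ell')$. Equation~\eqref{eq:star} reads $w_u=2+sh_u+2A(\ell)-|P(\ell)|$. The edges from $u$ to the vertices of $P(\ell)$ number $|P(\ell)|$ and have total weight $A(\ell)$. Hence $\deg u\le w_u-A(\ell)+|P(\ell)|$, which gives
\begin{equation}\label{eq:deg}
\deg u-2\le sh_u+A(\ell).
\end{equation}
If the light literal of $v$ is in $P(\ell)$, then $sJ_{uv}h_v>0$ and $|h_v|\ge|J_{uv}|$ by Lemma~\ref{lem:light}(ii). So~\eqref{eq:kappa} gives
\begin{equation}\label{eq:cancel}
\kappa(\bar\ell)\ge\max\{0,sh_u\}+A(\ell).
\end{equation}

(i) If $\kappa(\bar\ell)=0$, then $P(\ell)=\emptyset$ and $sh_u\le0$. Thus $g(\ell)=2$ by~\eqref{eq:star}, and $g(\bar\ell)=2+2sh_u\le2$. This contradicts $e(\bar\ell)\ge3$.

(ii) Let $L$ be the set of light vertices. By~\eqref{eq:deg}, each $u\notin L$ satisfies $\deg u-2\le|h_u|+\sum_{v\in L}|J_{uv}|$. Each $v\in L$ has $w_v=|h_v|+1$. Therefore
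\[
6W(G)\le\sum_{v\in V}(\deg v-2)\le\sum_{u\notin L}|h_u|+\sum_{v\in L}(w_v+\deg v-2)\le\sum_{u\notin L}|h_u|+2\sum_{v\in L}|h_v|\le2\|h\|.
\]

(iii) We first show that no two non-light vertices are adjacent. Otherwise, choose literals $\ell,\ell'$ on them with $a(\ell,\ell')\ge1$. Both have level $2$. Put $x=\{\ell\}\cup P(\ell)$ and $x'=\{\ell'\}\cup P(\ell')$. Their union is an assignment, since each vertex has at most one light literal. By~\eqref{eq:sets} and~\eqref{eq:star},
\[
g(x\cup x')\le g(x)+g(x')-g(x\cap x')-2a(\ell,\ell')\le2 .
\]
This contradicts Lemma~\ref{lem:light}(i).

So all neighbors of a non-light vertex $u$ are light. If $\ell$ is a literal of $u$, the light literal of each neighbor lies in exactly one of $P(\ell)$ and $P(\bar\ell)$. Adding~\eqref{eq:star} for $\ell$ and $\bar\ell$ gives
\[
4=2w_u-\sum_{v:\,uv\in E}(2|J_{uv}|-1)=\deg u .
\]
By~\eqref{eq:deg} and~\eqref{eq:cancel}, both literals of $u$ have $\kappa\ge2$.

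Finally, distribute $f(\deg u)=1/3$ equally among the four neighbors of $u$. The inequality $f(j)+j/12\le2(j-1)/9$ holds for $j=2$ and $j=3$ by inspection, and for $j\ge4$ because $j/12\le(j-1)/9$. Hence
\[
W(G)\le\sum_{v\in L}\Bigl(f(\deg v)+\frac{\deg v}{12}\Bigr)\le\frac29\sum_{v\in L}(\deg v-1)\le\frac29\|h\|.\qedhere
\]
\end{proof}

\subsection{Algorithms for the minimum cut completion problem}

Our algorithms share one form. They reduce the instance, reject if $\Delta<0$, and accept if no vertex remains. Otherwise they either \emph{finish}, by calling another algorithm, or \emph{branch}. To branch is to choose two nonempty assignments, one of which lies in an optimal full assignment, and to recurse after fixing each. A solution of the original instance is recovered by undoing the operations.

Each algorithm is analyzed with a measure $\Phi=\rho\Delta+\sigma\Gamma$, for constants $\rho,\sigma>0$. On a reduced instance,
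\[
\Phi=\Bigl(\rho+\frac\sigma2\Bigr)\mu+\frac\sigma2\|h\|.
\]

\begin{lemma}\label{lem:rec}
Suppose that finishing always takes $O^*(2^\Phi)$ time, and that every branching has drops $(e_1,\kappa_1)$ and $(e_2,\kappa_2)$ with
\begin{equation}\label{eq:branch}
2^{-\rho e_1-\sigma\kappa_1}+2^{-\rho e_2-\sigma\kappa_2}\le1 .
\end{equation}
Then the algorithm takes $O^*(2^\Phi)$ time on every instance with $\Delta\ge0$.
\end{lemma}
\begin{proof}
Evaluate $\Phi$ at each node of the recursion tree after its instance has been reduced. At a node that is not rejected, $0\le\Delta\le2\Gamma$, so $\Phi\ge0$. The time spent at such a node and at its rejected children is therefore $O^*(2^\Phi)$. By~\eqref{eq:branch} and Lemma~\ref{lem:rules}, the sum of $2^\Phi$ over the nodes of any one depth is at most its value at the root. The depth is at most $|V|$.
\end{proof}

Take $q=1$. We use the first applicable step in the following list. The first three steps branch on the two literals of a vertex.
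\begin{enumerate}
\item[(B1)] A vertex has two literals of level at least $3$. The drops are $(3,0)$ and $(3,0)$.
\item[(B2)] A vertex has one literal of level $2$ and one of level at least $3$. By Lemma~\ref{lem:structure}(i), the drops are $(2,0)$ and $(3,1)$.
\item[(B3)] A vertex has two literals of level $2$. Since (B1) and (B2) do not apply, Lemma~\ref{lem:structure}(iii) shows that the drops are $(2,2)$ and $(2,2)$.
\item[(B4)] All vertices are light, and one has degree at least $4$. By Lemma~\ref{lem:cover}(i), the drops are $(1,4)$ and $(3,7)$.
\end{enumerate}
We define three algorithms. Each finishes when none of its permitted steps applies.
\[
\begin{array}{c|c|c|c|l}
&\text{permitted steps}&\rho&\sigma&\text{measure of a reduced instance}\\\hline
\A_1&\text{(B1)}&1/3&0.124&\Phi_1=(1/3+0.062)\mu+0.062\|h\|\\
\A_2&\text{(B1), (B2)}&0.393&0.075&\Phi_2=0.4305\mu+0.0375\|h\|\\
\A_3&\text{(B1)--(B4)}&0.474&0.026&\Phi_3=0.487\mu+0.013\|h\|
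\end{array}
\]
Algorithm $\A_3$ finishes by Lemma~\ref{lem:cover}(ii). For $i=1,2$, algorithm $\A_i$ finishes by Lemma~\ref{lem:width} if $1.002\,W(G)\le\Phi_{i+1}$, and by calling $\A_{i+1}$ otherwise.

\begin{lemma}\label{lem:algs}
For $i=1,2,3$, algorithm $\A_i$ solves every instance with $\Delta\ge0$ in $O^*(2^{\Phi_i})$ time.
\end{lemma}
\begin{proof}
We first check~\eqref{eq:branch}. Step (B1) satisfies it because $\rho\ge1/3$ in all three algorithms. For (B2) in $\A_2$,
\[
2^{-0.786}+2^{-1.254}<0.5800+0.4193<1 .
\]
For (B2), (B3) and (B4) in $\A_3$, respectively,
\[
2^{-0.948}+2^{-1.448}<0.89,\qquad 2^{-1}+2^{-1}=1,\qquad 2^{-0.578}+2^{-1.604}<0.6699+0.3290<1 .
\]

We next bound the finishing times, in the order $\A_3,\A_2,\A_1$, applying Lemma~\ref{lem:rec} after each. The instance is then reduced and has $\mu\ge0$. In each case we bound a minimum by a weighted average.

When $\A_3$ finishes, all vertices are light and no degree exceeds $3$. The exponent in Lemma~\ref{lem:cover}(ii) is
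\[
\min\{0.6054\mu,\ 0.058\|h\|\}\le0.8\cdot0.6054\mu+0.2\cdot0.058\|h\|\le\Phi_3 .
\]
When $\A_2$ finishes, Lemma~\ref{lem:structure}(iii) gives $1.002\,W(G)\le0.2227\|h\|$. The exponent is at most
\[
0.8835\,\Phi_3+0.1165\cdot0.2227\|h\|\le0.4303\mu+0.03744\|h\|\le\Phi_2 .
\]
When $\A_1$ finishes, Lemma~\ref{lem:structure}(ii) gives $1.002\,W(G)\le0.334\|h\|$. The exponent is at most
\[
0.918\,\Phi_2+0.082\cdot0.334\|h\|\le0.3952\mu+0.0619\|h\|\le\Phi_1 .\qedhere
\]
\end{proof}

\subsection{Wrap up (Proof of Theorem~\ref{thm:all} and the first part of Theorem~\ref{thm:bip})}

By~\eqref{eq:start}, a cut completion instance with budget $k$ has $\Phi_1\le(2/3+0.124)k$. Since $2^{2/3+0.124}<1.73$, algorithm $\A_1$ solves it in $O^*(1.73^k)$ time. Trying the budgets $0,1,2,\dots$ in turn finds an optimal solution within the same bound. Edge bipartization is a special case of cut completion, and Lemma~\ref{lem:dual} transfers the bound to the two chain problems.\qed

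\section{Even dimensions}\label{sec:even}

In even dimensions the dual graph satisfies a parity condition, which allows us to take $q=2$.

\begin{lemma}\label{lem:parity}
If $d$ is even, every vertex of the graph in Lemma~\ref{lem:dual} has even degree.
\end{lemma}
\begin{proof}
Let $Z$ be a $d$-cycle. Count the pairs consisting of a simplex of $Z$ and one of its $(d-1)$-faces. There are $(d+1)|Z|$ pairs, and each face occurs in an even number of them. Since $d+1$ is odd, $|Z|$ is even. By Lemma~\ref{lem:dual}(ii), each set $E_{\{v\}}$ has even size, and loops contribute $2$ to the degree.
\end{proof}

\begin{lemma}\label{lem:evenalg}
Let $\Phi=0.246\Delta+0.033\Gamma$. Every even instance with $\Delta\ge0$ can be solved in $O^*(2^\Phi)$ time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ops}, all instances in the recursion are even. Take $q=2$, consider a reduced instance, and distinguish three cases.

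Suppose first that some vertex is not light. We claim that there is a non-light vertex $u$ such that $h$ is nonzero at $u$ or at a neighbor of $u$. Consider a component containing a non-light vertex. If it also contains a light vertex, then some edge joins a non-light vertex to a light one, and Lemma~\ref{lem:light}(ii) proves the claim. Otherwise the claim follows from (R4).

Both literals of $u$ have level at least $4$. By~\eqref{eq:kappa}, one of them has $\kappa\ge1$. Branching on $u$ thus has drops $(4,0)$ and $(4,1)$, and
\[
2^{-0.984}+2^{-1.017}<0.5056+0.4942<1 .
\]

Suppose next that all vertices are light and some degree is at least $4$. Lemma~\ref{lem:cover}(i) gives a branching with drops $(2,4)$ and $(6,2)$, and
\[
2^{-0.624}+2^{-1.542}<0.6489+0.3435<1 .
\]

Otherwise we finish by Lemma~\ref{lem:cover}(ii). The exponent is
\begin{align*}
\min\{0.3027\mu,\ 0.116\|h\|\}&\le0.865\cdot0.3027\mu+0.135\cdot0.116\|h\|\\
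&\le0.2625\mu+0.0165\|h\|=\Phi .
\end{align*}
Lemma~\ref{lem:rec} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even} and the second part of Theorem~\ref{thm:bip}]
A cut completion instance with even degrees and budget $k$ gives an even instance. By~\eqref{eq:start}, it has $\Phi\le0.525k$, and $2^{0.525}<1.44$. Lemma~\ref{lem:evenalg}, applied with increasing budgets, proves the statement for graphs. Lemmas~\ref{lem:dual} and~\ref{lem:parity} give the statement for chains.
\end{proof}

\section{High dimensions}\label{sec:high}

In high dimensions the dual graph is highly connected. It then has a spanning tree that contains few violated edges of an optimal solution, and this shortens the search in each step of iterative compression.

\begin{lemma}\label{lem:connected}
For $\lambda\ge2$, the minimum cut completion problem on $\lambda$-edge-connected multigraphs can be solved in $O^*(4^{\Ent(1/\lambda)k})$ time.
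\end{lemma}
\begin{proof}
Assume that $G$ has at least two vertices, and try the budgets $k=0,1,2,\dots$ in turn. Suppose that $z\in\{-1,1\}^V$ violates at most $k$ edges.

Doubling every edge gives a $2\lambda$-edge-connected multigraph. Such a multigraph has $\lambda$ edge-disjoint spanning trees~\cite{NW,Tutte}, which can be found in polynomial time by matroid partitioning~\cite{Edmonds}. We obtain $\lambda$ spanning trees of $G$ that use each edge at most twice in total. One of them, say $T$, contains at most $2k/\lambda$ edges violated by $z$. We run the following procedure for each of the trees, and analyze the run for $T$.

Order the edges, and let $G_i$ be the spanning subgraph formed by the first $i$ of them. We maintain a vector $x\in\{-1,1\}^V$ that violates at most $k$ edges of $G_i$. If it violates $k+1$ edges of $G_{i+1}$, let $R$ consist of one end of each, so that $|R|\le k+1$.

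Consider the smallest subtree of $T$ containing $R$, and cut it into paths at the vertices of $R$ and at its vertices of degree at least $3$. All its leaves lie in $R$, so there are at most $2k$ paths. The product of the values of $z$ at the two ends of a path is determined by the signs on the path and the parity of the number of its edges that $z$ violates. This parity is odd for at most $2k/\lambda$ paths. We can therefore list at most
\[
\sum_{j\le2k/\lambda}\binom{2k}{j}\le2^{2k\Ent(1/\lambda)}
\]
vectors in $\{-1,1\}^R$, one of which is the restriction of $z$ or of $-z$.

For each listed vector, compute an extension to $V$ that violates the fewest edges of $G_{i+1}$. This is a minimum cut computation: after switching at the vertices with $x_v=-1$, every edge of $G_{i+1}-R$ is positive. For the correct vector, $z$ or $-z$ is an extension, so the best extension violates at most $k$ edges of $G_{i+1}$. Replace $x$ by any extension found with this property, and abandon the run if there is none. The run for $T$ is never abandoned, and it ends with a solution for $G$.
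\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let $Z$ be a nonempty $d$-cycle, and choose a simplex of $Z$. Each of its $d+1$ faces of dimension $d-1$ lies in another simplex of $Z$. These simplices are distinct, because two different $d$-simplices share at most one such face. Thus $|Z|\ge d+2$.

By Lemma~\ref{lem:dual}(ii), every nonempty set $E_S$ in the dual graph has at least $d+2$ edges. So each component with more than one vertex is $(d+2)$-edge-connected. The components can be solved independently, and each has optimum at most $k$. Apply Lemma~\ref{lem:connected} to each with $\lambda=d+2$.
\end{proof}

\end{document}
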